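\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\Com}{\mathbb{C}}
\newcommand{\tr}{\mathop{\mathrm{tr}}\nolimits}
\newcommand{\dist}{\mathop{\mathrm{dist}}\nolimits}
\newcommand{\eps}{\varepsilon}
\newcommand{\der}{\mathrm{d}}
\newcommand{\Sch}{\mathfrak{S}}
\newcommand{\one}{\mathbf{1}}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}{Remark}

\begin{document}
\title{\textbf{Optimal location of eigenvalues of non-self-adjoint Dirac operators}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We determine, up to multiplicative constants, the least $L^q$-norm of a potential that turns a given point of the resolvent set of the free Dirac operator into an eigenvalue. The result covers all dimensions $n\ge2$, all masses and all finite $q\ge n$. The threshold for complex scalar potentials exceeds the one for matrix potentials by a logarithmic factor, whose exact order we find. In three dimensions we also give conditions with explicit constants, which improve both theorems of Fanelli and Krej\v{c}i\v{r}\'{\i}k.
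\bigskip
\begin{itemize}
\item[\textbf{Keywords:}]
Dirac operator, complex potential, Birman--Schwinger principle, Fourier restriction, absence of backscattering.
\item[\textbf{MSC (2020):}]
35P15, 42B10, 47A10, 81Q12.
\end{itemize}
\end{abstract}

\section{Introduction}

A relativistic particle of mass $m\ge0$ moving in $\Real^n$, $n\ge2$, in a potential~$V$ is described by the Dirac operator
$$
 H_V:=\alpha\cdot p+m\beta+V,\qquad p:=-i\nabla,
$$
in $L^2(\Real^n;\Com^N)$. Here $\alpha_1,\dots,\alpha_n,\beta$ are anticommuting Hermitian $N\times N$ matrices whose squares are the identity; the physical case is $n=3$, $N=4$. The matrix $V(x)$ need not be Hermitian. We write $|V(x)|$ for its operator norm and $\|V\|_q$ for the $L^q$-norm of $|V|$. The potential is \emph{scalar} (or electric) if $V(x)$ is a complex multiple of the identity.

The free operator has spectrum $\sigma(H_0)=(-\infty,-m]\cup[m,+\infty)$ and no eigenvalues. We ask how large $V$ must be for a given $\lambda\in\Com$ to be an eigenvalue of $H_V$. Throughout the paper,
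$$
 \kappa:=\sqrt{m^2-\lambda^2},\qquad a:=\Re\kappa,\qquad u:=|\Re\lambda|,\qquad d:=\dist(\lambda,\sigma(H_0)),
$$
with the principal branch of the square root. Thus $a>0$ exactly when $\lambda\notin\sigma(H_0)$.

The question was first studied on the line by Cuenin, Laptev and Tretter~\cite{CLT}, and then in higher dimensions by Cuenin~\cite{Cuenin}. For $n=3$, Fanelli and Krej\v{c}i\v{r}\'{\i}k~\cite{FK} proved that $\lambda\notin\sigma_\mathrm{p}(H_V)$ if
\begin{equation}\label{FK}
 C\sqrt{1+u^2/a^2}\;\|V\|_3<1
 \qquad\mbox{or}\qquad
 C\,\|V\|_3+C'u\,\|V\|_{3/2}<1,
\end{equation}
with explicit constants $C\approx1.5$ and $C'\approx1.1$; see also~\cite{HK}. Later enclosures use mixed or weighted norms~\cite{DFS,DFKS}, or impose algebraic conditions on the matrix~$V$~\cite{MS}. Optimal bounds in the gap for real scalar potentials of one sign are studied in~\cite{DGPV}.

We begin with two explicit results in three dimensions.

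\begin{Theorem}\label{Thm1}
Let $n=3$, $|V|\in L^3(\Real^3)$ and $\lambda\notin\sigma(H_0)$. If
\begin{equation}\label{hyp1}
 \big(C_1+C_2\,g(\lambda)\big)\,\|V\|_3<1,
 \qquad
 g(\lambda):=\frac{u}{|\kappa|^{2/3}a^{1/3}},
\end{equation}
where $C_1:=(2\pi^2)^{-1/3}\approx0.37$ and $C_2:=\big(B(\frac12,\frac14)/2\pi\big)^{2/3}\approx0.89$, then $\lambda\notin\sigma_\mathrm{p}(H_V)$.
\end{Theorem}

Here $B$ is the beta function. Since $g\le u/a$ and $C_1^2+C_2^2<1$, the condition~\eqref{hyp1} is weaker than the first one in~\eqref{FK} at every~$\lambda$. For $m=0$ it replaces the growth $|\lambda|/|\Im\lambda|$ near the real axis by its cube root.

The next theorem also applies to embedded eigenvalues.

\begin{Theorem}\label{Thm2}
Let $n=3$, $|V|\in L^3(\Real^3)$ and $\lambda\in\Com$. Set $C_3:=e^{-1/2}(\pi/2)^{1/3}\approx0.71$ and $C_4:=\frac23(2/\pi)^{4/3}\approx0.37$. Then $\lambda\notin\sigma_\mathrm{p}(H_V)$ in each of the following cases:
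\begin{enumerate}
\item[\emph{(i)}] $|V|\in L^{3/2}(\Real^3)$ and $C_3\|V\|_3+C_4\,u\,\|V\|_{3/2}<1$;
\item[\emph{(ii)}] $|V|\in L^{2}(\Real^3)$, $\lambda\ne\pm m$ and $C_3\|V\|_3+2\sqrt2\,u\,|\kappa|^{-1/2}\|V\|_{2}<1$.
\end{enumerate}
For any $m>0$, statement~\emph{(i)} becomes false if $C_4$ is decreased, however much $C_3$ is increased.
\end{Theorem}

Our main result says exactly how far conditions of this kind can go. For $\lambda\notin\sigma(H_0)$ and a fixed exponent~$q$, let
$$
 \mu_{\rm mat}(\lambda):=\inf\Big\{\int_{\Real^n}|V|^q:\ \lambda\in\sigma_\mathrm{p}(H_V)\Big\},
$$
and let $\mu_{\rm sc}(\lambda)$ be the same infimum over scalar potentials. Put
$$
 v:=a^{-(n+1)/2}\,|\kappa|^{-(n-1)/2},
 \qquad
 L:=\log\Big(2+\frac{|\lambda|}{m+|\Im\lambda|}\Big).
$$
The symbols $\lesssim$, $\asymp$, $O(\cdot)$ and unnumbered constants $c,C>0$ below involve dependence on $n$, $N$ and $q$ only.

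\begin{Theorem}\label{Thm3}
Let $n\ge2$, $n\le q<\infty$ and $m\ge0$. For all $\lambda\notin\sigma(H_0)$,
$$
 \mu_{\rm mat}(\lambda)\asymp d^q\,v
 \qquad\mbox{and}\qquad
 \mu_{\rm sc}(\lambda)\asymp d^q\,v\,L .
$$
Both upper bounds are realised by compactly supported potentials with $|V|\lesssim d$.
\end{Theorem}

For $n=q=3$ one has $d^3v\asymp(1+g)^{-3}$. Hence \eqref{hyp1} is optimal up to a universal factor, at every $\lambda$ and for every mass. For electric potentials it can be improved by the factor $L^{1/3}$, and by no more. For example, let $m=0$ and $\theta:=|\Im\lambda|/|\lambda|$. The first condition in~\eqref{FK} shows that an eigenvalue requires $\int|V|^3\gtrsim\theta^3$, whereas
$$
 \mu_{\rm mat}(\lambda)\asymp\theta,
 \qquad
 \mu_{\rm sc}(\lambda)\asymp\theta\log(2+1/\theta).
$$
In particular, even for scalar potentials, no smallness of $\|V\|_3$ confines the eigenvalues to a bounded set depending on that norm alone.

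\begin{Remark}
The range of exponents is complete, since both infima vanish for $q<n$ (Remark~\ref{Rem.final}). We do not determine the best constants in Theorem~\ref{Thm3}, and $C_4$ is the only explicit constant that we claim to be optimal.
\end{Remark}

The matrix part of Theorem~\ref{Thm3} is the Dirac counterpart of Frank's bound for Schr\"odinger operators~\cite{Frank}. B\"ogli and Cuenin~\cite{BC} proved that bound to be sharp, using potentials supported in a Knapp tube, and they also treated fractional Laplacians. Mizutani and Schiavone~\cite{MS} obtained a lower bound of the order $d^qv$ for a class of ``rigid'' Dirac potentials, which does not contain the scalar ones. The principal novelty here is the scalar part of Theorem~\ref{Thm3}, whose logarithm has no analogue for Schr\"odinger operators.

As in~\cite{FK}, we use the Birman--Schwinger principle. Theorem~\ref{Thm1} comes from combining it with Foschi's sharp restriction inequality~\cite{Foschi}. The logarithm reflects the physical fact that an electric field does not scatter massless Dirac particles backwards (\emph{cf.}~\cite{ANS}). A weighted restriction estimate of Carbery, Iliopoulou and Wang~\cite{CIW} reduces a potential of nearly critical size to a few tubes. On these, the Birman--Schwinger problem factorises into two triangular ones up to a small error, and an eigenvalue can appear only if the potential amplifies waves enough to offset the smallness of that error. Conversely, we show by a trace computation that a row of about $L$ Knapp tubes gives enough amplification.

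Section~\ref{Sec.def} defines the operator, Section~\ref{Sec.free} estimates the free resolvent and Section~\ref{Sec.BS} recalls the Birman--Schwinger principle. The logarithmic lower bound is proved in Section~\ref{Sec.scalar} and the examples are built in Section~\ref{Sec.ex}. The theorems are deduced in Section~\ref{Sec.proof}.

\section{The form sum}\label{Sec.def}

Let $|V|\in L^q(\Real^n)$ with $n\le q<\infty$. By the H\"older and Sobolev inequalities, $|V|^{1/2}$ maps $H^{1/2}$ boundedly into $L^2$. Hence $H_0+V$ maps $H^{1/2}$ into $H^{-1/2}$, and we define $H_V$ as its restriction to those $\psi\in H^{1/2}$ whose image lies in $L^2$. This is the pseudo-Friedrichs extension used in~\cite{FK}. For bounded $V$ it is the operator sum on $H^1$.

Theorem~\ref{Thm3} has the following symmetries. Under dilations, $\lambda$, $m$ and $V$ scale as an inverse length, so $\int|V|^q$ and $d^qv$ scale in the same way and $L$ is invariant. Moreover, $-H_V$ and the complex conjugate of $H_V$ are Dirac operators of the same mass with other matrices $\alpha_j,\beta$, and none of our constants depends on the choice of these matrices. In proving Theorem~\ref{Thm3} we may therefore rescale, and assume that $\Re\lambda\ge0$ and $\Im\lambda\ge0$.

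\section{The free resolvent}\label{Sec.free}

Let $\lambda\notin\sigma(H_0)$ and
$$
 R=R_\lambda:=(H_0-\lambda)^{-1}=\frac{\alpha\cdot p+m\beta+\lambda}{p^2+\kappa^2},
 \qquad
 h(\xi):=\frac1{\big||\xi|^2+\kappa^2\big|},
 \qquad
 q_0:=\frac{n+1}2 .
$$
We write $R(\xi)$ for the symbol of $R$ and $R(x)$ for its convolution kernel. Direct computation gives
\begin{equation}\label{identities}
 h(\xi)^{-2}=(|\xi|^2-|\kappa|^2)^2+4a^2|\xi|^2,
 \qquad
 |\lambda|^2+m^2+|\kappa|^2=2(a^2+u^2).
\end{equation}

\begin{Lemma}\label{Lem.symbol}
One has $h\le(a|\kappa|)^{-1}$,
\begin{equation}\label{symbol}
 |R(\xi)|\le(|\xi|^2+|\kappa|^2)^{-1/2}+2u\,h(\xi)
 \qquad\mbox{and}\qquad
 d\asymp\frac{a|\kappa|}{|\kappa|+u}.
\end{equation}
\end{Lemma}
\begin{proof}
The numbers $|\kappa\pm i|\xi||$ are both at least $a$, and one of them is at least $|\kappa|$. This bounds~$h$. Let $E:=(|\xi|^2+m^2)^{1/2}$ and $z:=u+i\Im\lambda$. Then $|R(\xi)|=|E-z|^{-1}$ and $|E-z||E+z|=1/h$, so
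$$
 |R(\xi)|-\frac1{|E+z|}=\big(|E+z|-|E-z|\big)\,h\le2uh .
$$
Since $|E+z|^2\ge|\xi|^2+m^2+|\lambda|^2\ge|\xi|^2+|\kappa|^2$, the bound on $R(\xi)$ follows. Taking the supremum over~$\xi$ gives the lower bound on~$d$. At $|\xi|=|\kappa|$ we have $1/h=2a|\kappa|$ and $|E+z|\ge|\kappa|+u$, which gives the upper bound.
\end{proof}

For non-negative functions $W(x)$ and $b(\xi)$, set
$$
 [W]_b:=\|W^{1/2}b(p)W^{1/2}\|=\|W^{1/2}b(p)^{1/2}\|^2 .
$$
This quantity is monotone and subadditive in both $W$ and $b$. A matrix symbol with $|M|\le b$ can be written as $b^{1/2}M_0b^{1/2}$ with $|M_0|\le1$. Hence
\begin{equation}\label{domination}
 \|W_1^{1/2}M(p)W_2^{1/2}\|\le[W_1]_b^{1/2}[W_2]_b^{1/2}.
\end{equation}
Likewise, every Schatten norm $\|\cdot\|_{\Sch_s}$ of $W^{1/2}M(p)W^{1/2}$ is at most that of $W^{1/2}b(p)W^{1/2}$.

\begin{Lemma}\label{Lem.main}
Let $W\ge0$.
\begin{enumerate}
\item[\emph{(i)}] For $q_0<s\le\infty$, $[W]_h\le C_s(a|\kappa|)^{-1}v^{-1/s}\|W\|_s$.
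\item[\emph{(ii)}] For $n\le q<\infty$, $\|W^{1/2}RW^{1/2}\|\lesssim d^{-1}v^{-1/q}\|W\|_q$. If $q>n$, this also holds in the norm of $\Sch_{2q}$.
\item[\emph{(iii)}] For $n=3$, $\|W^{1/2}RW^{1/2}\|\le(C_1+C_2\,g(\lambda))\|W\|_3$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Let $\mathcal E_rf(x):=(2\pi)^{-n/2}\int_{|\xi|=r}e^{ix\cdot\xi}f(\xi)\,\der\sigma(\xi)$. The Stein--Tomas inequality in the form of Frank and Sabin \cite[Thm.~2]{FS} gives, after scaling,
$$
 \|W^{1/2}\mathcal E_r\mathcal E_r^*W^{1/2}\|_{\Sch_{n+1}}\le A_n\,r^{\frac{n-1}{n+1}}\|W\|_{q_0}.
$$
For $n=3$, Foschi's inequality $\|\widehat{f\sigma}\|_{L^4(\Real^3)}\le2\pi\|f\|_{L^2(\mathbb S^2)}$~\cite{Foschi} gives this bound in the operator norm with $A_3=1/(2\pi)$.

For radial $b$ we have $b(p)=\int_0^\infty b(r)\mathcal E_r\mathcal E_r^*\,\der r$. Let $s<\infty$ and consider the family $W^{\zeta s/2q_0}h(p)^{\zeta s/2q_0}$. It consists of contractions for $\Re\zeta=0$. For $\Re\zeta=1$ it is estimated in $\Sch_{2n+2}$ by the preceding bound, with $W^{s/q_0}$ in place of $W$ and $b=h^{s/q_0}$. Complex interpolation at $\zeta=q_0/s$ yields
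\begin{equation}\label{radial}
 \|W^{1/2}h(p)W^{1/2}\|_{\Sch_{2s}}
 \le\Big(A_n\int_0^\infty r^{\frac{n-1}{n+1}}h(r)^{s/q_0}\,\der r\Big)^{q_0/s}\|W\|_s ,
\end{equation}
and the same in the operator norm with $A_3=1/(2\pi)$ if $n=3$. For $|\kappa|=1$, the integral is at most $C_sa^{1-s/q_0}$ by~\eqref{identities}. Scaling gives~(i), even in $\Sch_{2s}$. The case $s=\infty$ is immediate.

Let $b:=(|\xi|^2+|\kappa|^2)^{-1/2}$. The Sobolev inequality gives $[W]_b\lesssim|\kappa|^{n/q-1}\|W\|_q$. For $q>n$ the same holds in $\Sch_q\subset\Sch_{2q}$, by the Kato--Seiler--Simon inequality \cite[Thm.~4.1]{Simon}. As $|\kappa|^{n/q-1}\le a^{-1}v^{-1/q}$, statement~(ii) follows from~\eqref{symbol} and~\eqref{radial}.

For $n=3$, the sharp inequality $\|f\|_3^2\le C_1\||p|^{1/2}f\|_2^2$ \cite[Thm.~8.4]{LL} gives $[W]_b\le C_1\|W\|_3$. Substituting $r=|\kappa|e^t$ and using $|\sinh t|\ge|t|$, we find
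$$
 \int_0^\infty r^{1/2}h^{3/2}\,\der r
 =\int_\Real\big(4|\kappa|^2\sinh^2t+4a^2\big)^{-3/4}\der t
 \le\frac{B(\frac12,\frac14)}{2^{3/2}|\kappa|\,a^{1/2}} .
$$
Thus $2u[W]_h\le C_2\,g\,\|W\|_3$ by~\eqref{radial}, which proves~(iii).
\end{proof}

The following bounds stay finite on the essential spectrum. The second is a version with explicit constants of the uniform Sobolev inequality of Kenig, Ruiz and Sogge~\cite{KRS}.

\begin{Lemma}\label{Lem.uniform}
For $n=3$ and $W\ge0$,
$$
 \|W^{1/2}RW^{1/2}\|\le C_3\|W\|_3+u\min\big\{C_4\|W\|_{3/2},\ 2\sqrt2\,|\kappa|^{-1/2}\|W\|_2\big\}.
$$
\end{Lemma}
\begin{proof}
With $r=|x|$ and $\omega=x/r$,
$$
 R(x)=\frac{e^{-\kappa r}}{4\pi r}\Big(\frac{i\alpha\cdot\omega}{r}+Z(\omega)\Big),
 \qquad
 Z(\omega):=i\kappa\,\alpha\cdot\omega+m\beta+\lambda .
$$
The matrix $Z(\omega)$ is unitarily equivalent to a direct sum of blocks
$\big(\begin{smallmatrix}\lambda+m&i\kappa\\ i\kappa&\lambda-m\end{smallmatrix}\big)$. Taking the Hilbert--Schmidt norm of a block and using~\eqref{identities}, we get $|Z|\le2(a+u)$. Write $R=R_1+R_2$ with
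$$
 R_2(x):=\frac{u}{a+u}\,\frac{e^{-\kappa r}}{4\pi r}\,Z(\omega).
$$
Then
$$
 |R_1(x)|\le\frac{e^{-ar}(1+2ar)}{4\pi r^2}\le\frac{e^{-1/2}}{2\pi r^2},
 \qquad
 |R_2(x)|\le\frac{u}{2\pi r}.
$$
The sharp Hardy--Littlewood--Sobolev constants for $r^{-2}$ and $r^{-1}$ are $2^{2/3}\pi^{4/3}$ and $2^{10/3}/(3\pi^{1/3})$ \cite[Thm.~4.3]{LL}. With H\"older's inequality they give the terms containing $C_3$ and $C_4$.

It remains to show that $\|R_2\|_{L^{4/3}\to L^4}\le2\sqrt2\,u|\kappa|^{-1/2}$. For $j=0,1$ and $0\le\Re\zeta\le2$, let $T_\zeta$ be convolution with $(2-\zeta)e^{-\kappa r}r^{-\zeta}(\alpha\cdot\omega)^j$. Clearly $\|T_{it}\|_{L^1\to L^\infty}\le\sqrt{4+t^2}$. In polar coordinates one finds that the symbol of $T_{2+it}$ at $|\xi|=\rho$ has norm
$$
 2\pi\,|\Gamma(1-it)|\,\Big|\int_{-1}^1s^jG'(s)\,\der s\Big|,
 \qquad
 G(s):=\frac{(\kappa+i\rho s)^{it}}{\rho}.
$$
The oscillation of $G$ on $[-1,1]$ is at most
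$$
 e^{\pi|t|/2}\min\Big\{\frac2\rho,\frac{2|t|}{(|\kappa|-\rho)_+}\Big\}
 \le\frac{2(1+|t|)\,e^{\pi|t|/2}}{|\kappa|},
$$
and the integral is at most $2^j$ times this oscillation (integrate by parts if $j=1$). Also $|\Gamma(1-it)|^2e^{\pi|t|}=2\pi|t|/(1-e^{-2\pi|t|})\le1+2\pi|t|$. Therefore
$$
 \|T_{2+it}\|_{L^2\to L^2}\le2^j\,4\pi(1+|t|)\sqrt{1+2\pi|t|}\;|\kappa|^{-1}.
$$
Stein's interpolation theorem \cite[Sec.~V.4]{SW} states that
$$
 \log\|T_1\|^2_{L^{4/3}\to L^4}
 \le\int_\Real\log\big(\|T_{it}\|_{L^1\to L^\infty}\|T_{2+it}\|_{L^2\to L^2}\big)\frac{\der t}{2\cosh(\pi t/2)} .
$$
The measure is a probability measure with second moment~$1$. By Jensen's inequality,
$$
 \|T_1\|^2_{L^{4/3}\to L^4}\le2^j\,8\pi\sqrt{5(1+2\pi)}\,|\kappa|^{-1}\le2^j(4\pi)^2|\kappa|^{-1}.
$$
Hence $\|R_2\|_{L^{4/3}\to L^4}\le\frac u{a+u}(\sqrt2|\kappa|+m+|\lambda|)|\kappa|^{-1/2}$. By the Schwarz inequality and~\eqref{identities}, the bracket is at most $2\sqrt2(a+u)$.
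\end{proof}

We close this section by separating two regimes. Assume $\Re\lambda,\Im\lambda\ge0$, so that $k:=i\kappa$ has $\Re k\ge0$ and $\Im k=a$. A small constant $\delta_0=\delta_0(n,N)$ will be fixed in Section~\ref{Sec.ex}.

We call $\lambda$ \emph{oscillatory} if $a\le\delta_0\Re k$. We then rescale so that
\begin{equation}\label{osc}
 k=1+i\delta,\quad 0<\delta\le\delta_0,\qquad \ell:=\sqrt{1+m^2}.
\end{equation}
From $\lambda^2=m^2+k^2$ we get $\lambda=\ell+O(\delta)$ and
\begin{equation}\label{osc2}
 d=\Im\lambda\asymp\frac\delta\ell,\qquad v\asymp\delta^{-q_0},\qquad L\asymp\log\Big(2+\frac1{m+\delta}\Big).
\end{equation}

If $\lambda$ is not oscillatory, then $a\asymp|\kappa|$ and $L\asymp1$. The latter is clear if $m\ge|\lambda|/2$. Otherwise $|\kappa|\asymp|\lambda|$, and \eqref{symbol} gives $|\lambda|\asymp d\le m+|\Im\lambda|$.

\section{The Birman--Schwinger principle}\label{Sec.BS}

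Set $V^{1/2}:=V|V|^{-1/2}$, with value zero where $V=0$, and $K_z:=|V|^{1/2}R_zV^{1/2}$. The next lemma is standard (\emph{cf.}~\cite{FK,HK}); we include its short proof.

\begin{Lemma}\label{Lem.BS}
\begin{enumerate}
\item[\emph{(i)}] Let $\lambda\in\sigma_\mathrm{p}(H_V)$. If $\lambda\notin\sigma(H_0)$, then $-1\in\sigma_\mathrm{p}(K_\lambda)$. If $\lambda\in\sigma(H_0)$, then $\liminf_{\eps\to0^+}\|K_{\lambda+i\eps}\|\ge1$.
\item[\emph{(ii)}] Let $\lambda\notin\sigma(H_0)$, let $V$ be bounded and let $\chi$ be an indicator function with $V\chi=V$. If $\chi R_\lambda V$ has an eigenvalue $\nu\ne0$, then $\lambda\in\sigma_\mathrm{p}(H_{-V/\nu})$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(i) Let $\psi$ be an eigenfunction. Then $\phi:=|V|^{1/2}\psi\ne0$, because $H_0$ has no eigenvalues. For $z\notin\sigma(H_0)$,
$$
 \phi+K_z\phi=(\lambda-z)|V|^{1/2}R_z\psi .
$$
If $\lambda\notin\sigma(H_0)$, take $z=\lambda$. Otherwise take $z=\lambda+i\eps$. The symbol of $\eps R_z$ is bounded by~$1$ and tends to zero almost everywhere, so $\eps R_z\psi\to0$ in $H^{1/2}$ and $K_z\phi\to-\phi$.

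(ii) If $\chi R_\lambda V\phi=\nu\phi\neq0$, then $\psi:=R_\lambda V\phi\ne0$ satisfies $(H_0-\lambda)\psi=V\phi=\nu^{-1}V\psi$.
\end{proof}

\section{The absence of backscattering}\label{Sec.scalar}

In this section $\lambda$ is oscillatory and normalised by~\eqref{osc}, so that $h(\xi)=||\xi|^2-k^2|^{-1}\lesssim\delta^{-1}$.

\begin{Proposition}\label{Prop.lower}
If $m+\delta$ is sufficiently small, $V$ is scalar and $\lambda\in\sigma_\mathrm{p}(H_V)$, then
$$
 \int|V|^q\gtrsim\delta^{q-q_0}\log\frac1{m+\delta}.
$$
\end{Proposition}

By a \emph{tube} we mean here the $\delta^{-1/2}$-neighbourhood of a line. We fix $\gamma:=1/100$. The first lemma shows that a potential of nearly critical size acts essentially through a few tubes.

\begin{Lemma}\label{Lem.tubes}
Let $\delta$ be sufficiently small, $W\ge0$ and $\int W^q\le\delta^{q-q_0}\log(1/\delta)$. There is a set~$X$, covered by at most $\delta^{-\gamma}$ tubes, such that $W\le\delta^{1-\gamma}$ on $X$ and $[W\one_{X^c}]_h\lesssim\delta^c$.
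\end{Lemma}
\begin{proof}
We use the following theorem of Carbery, Iliopoulou and Wang \cite[Thm.~1.2]{CIW}. For every $\eta>0$, every weight $w\ge0$ and every ball $\mathcal B$ of radius $\Lambda\ge1$,
\begin{equation}\label{CIW}
 \int_{\mathcal B}|\mathcal E_1f|^2w\le C_\eta\Lambda^\eta\sup_{T}\|w\|_{L^{q_0}(T)}\|f\|^2_{L^2(\mathbb S^{n-1})},
\end{equation}
where $T$ ranges over cylinders of length $\Lambda$ and radius $\Lambda^{1/2}$. By scaling, this holds uniformly for $\mathcal E_r$ with $\frac12\le r\le2$.

Fix $s\in(q_0,q)$ and $\eta>0$ with $\eta(q+3q_0)<\gamma$. The part of $W$ where $W\le\delta^{1+\eta}$ contributes $O(\delta^\eta)$ to $[W]_h$. On the set where $W>\delta^{1-\eta}$, the integral of $W^s$ is at most $\delta^{s-q_0+\eta(q-s)}\log(1/\delta)$, so this part contributes $O(\delta^c)$ by Lemma~\ref{Lem.main}(i). The remaining part $W_1$ satisfies
$$
 \int W_1^{q_0}\le\delta^{-\eta(q-q_0)}\log(1/\delta).
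$$
Remove tubes one at a time, as long as there is a tube on which what is left of $W_1$ has $L^{q_0}$-norm greater than $\delta^{4\eta}$. This stops after at most $\delta^{-\eta(q+3q_0)}\log(1/\delta)\le\delta^{-\gamma}$ steps. Let $X$ be the set of points of the removed tubes at which $W_1>0$. Then $W_2:=W_1\one_{X^c}$ obeys $W_2\le\delta^{1-\eta}$, and $\|W_2\|_{L^{q_0}(T)}\le\delta^{4\eta}$ for every tube~$T$.

Let $\rho:=\delta^{1-2\eta}$ and suppose that $\hat f$ is supported in the shell $||\xi|-1|\le\rho$. Cover $\Real^n$ by a lattice of balls $\mathcal B$ of radius $1/\rho$. Choose functions $\phi_{\mathcal B}$ with Fourier support in $|\xi|\le\rho$, with $|\phi_{\mathcal B}|\ge1$ on $\mathcal B$ and with $\sum|\phi_{\mathcal B}|^2\lesssim1$. Then $\phi_{\mathcal B}f=\int_{|r-1|\le2\rho}\mathcal E_r\widehat{\phi_{\mathcal B}f}\,\der r$. The Minkowski and Schwarz inequalities and~\eqref{CIW} give
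$$
 \int W_2|f|^2\le\sum_{\mathcal B}\int_{\mathcal B}W_2|\phi_{\mathcal B}f|^2\lesssim\rho^{1-\eta}\delta^{4\eta}\|f\|_2^2 .
$$
We have $h\lesssim1/\delta$ on the shell and $h\lesssim1/\rho$ off it. Hence $[W_2]_h\lesssim\delta^{-1}\rho^{1-\eta}\delta^{4\eta}+\delta^{1-\eta}/\rho\lesssim\delta^\eta$.
\end{proof}

The second lemma shows that a tube interacts only with waves travelling along it.

\begin{Lemma}\label{Lem.trans}
Let $T$ be a tube with unit direction $e$, and let $\Gamma_T$ be the union of the two balls $\Gamma_T^\pm:=\{|\xi\mp e|\le\delta^{1/4}\}$. If a matrix symbol satisfies $|M|\lesssim\delta^{-3/4}+h\one_{\Gamma_T^c}$, then
$$
 \|\one_TM(p)\|+\|M(p)\one_T\|\lesssim\delta^{-7/8}.
$$
\end{Lemma}
\begin{proof}
Take $e$ as the $n$-th coordinate vector. Where $||\xi|-1|\ge\delta^{1/4}/4$ we have $h\lesssim\delta^{-1/4}$. The rest of $\Gamma_T^c$ is covered by the sets $Y_j:=\{|\xi_j|\ge c\delta^{1/4}\}$, $j<n$. The tube lies in a slab of width $2\delta^{-1/2}$ in the variable $x_j$. Take the Fourier transform in the other variables, and the Hilbert--Schmidt norm in $x_j$. This gives
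$$
 \|\one_T(h\one_{Y_j})(p)\|^2\lesssim\delta^{-1/2}\sup\int_{|\xi_j|\ge c\delta^{1/4}}h^2\,\der\xi_j
 \lesssim\delta^{-3/4}\int_\Real\frac{\der t}{|t-k^2|^2}\lesssim\delta^{-7/4},
$$
where the supremum is over the other components of $\xi$ and we substituted $t=|\xi|^2$. The lemma follows by domination and by taking adjoints.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop.lower}]
Let $A:=\delta^{q_0/q-1}\|V\|_q$. We may assume that $A^q\le\log(1/\delta)$. By Lemma~\ref{Lem.main}(i), $[|V|]_h\lesssim A$.

\emph{Step 1: reduction to the massless operator and to tubes.}
Let $R^0:=(\alpha\cdot p+k)/(p^2-k^2)$. Since $|\lambda-k|\lesssim m$, we have $|R(\xi)-R^0(\xi)|\lesssim mh$. By Lemma~\ref{Lem.symbol}, $|R^0(\xi)|\le b+2h$ with $b:=(1+|\xi|^2)^{-1/2}$, and $[|V|]_b\lesssim\|V\|_q\lesssim\delta^c$. Apply Lemma~\ref{Lem.tubes} to $|V|$ and put $U:=V\one_X$. Then \eqref{domination} yields
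\begin{equation}\label{step1}
 \big\|K_\lambda-|U|^{1/2}R^0U^{1/2}\big\|\lesssim mA+\delta^c ,
\end{equation}
where powers of $\log(1/\delta)$ have been absorbed by decreasing~$c$. Write $U=\sum_TU_T$, with at most $\delta^{-\gamma}$ scalar terms, each supported in a tube $T$ and bounded by $\delta^{1-\gamma}$.

\emph{Step 2: forward and backward waves.}
For a unit vector $e$, the set of unit vectors $\omega$ with $|\omega\cdot e|<t$ has measure $O(t)$. We can therefore choose the coordinates, and orient the directions $e_T$ of our tubes, so that $e_T\cdot e_n\gtrsim\delta^\gamma$ for all~$T$. Write $\xi=(\xi',\xi_n)$ and $\alpha=(\alpha',\alpha_n)$. Let $k':=\sqrt{k^2-|\xi'|^2}$, which has positive real and imaginary parts, and let $\Omega:=\{\xi:|\xi'|^2\le1-\delta^{1/8}\}$. For small $\delta$ we have $\Gamma_T^\pm\subset\Omega\cap\{\pm\xi_n>0\}$ for all~$T$. Define
$$
 R_\pm(\xi):=\pm\one_\Omega\,\frac{\alpha'\cdot\xi'\pm\alpha_nk'+k}{2k'(\xi_n\mp k')},
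 \qquad
 K_\pm:=|U|^{1/2}R_\pm(p)U^{1/2}.
$$
By partial fractions, $R_++R_-=\one_\Omega R^0$. Lemma~\ref{Lem.trans} applies to $\one_{\Omega^c}R^0$ for each of our tubes, so
\begin{equation}\label{step2}
 \big\||U|^{1/2}R^0U^{1/2}-K_+-K_-\big\|\lesssim\delta^{1-\gamma}\delta^{-\gamma}\delta^{-7/8}=\delta^{1/8-2\gamma}.
\end{equation}
On $\Omega$ we have $|k'|^2\gtrsim\delta^{1/8}$, and $|\xi_n\mp k'|\ge|k'|$ if $\pm\xi_n\le0$. Consequently,
\begin{equation}\label{Rpm}
 R_\pm=\one_\Omega\one_{\{\pm\xi_n>0\}}R^0+O(\delta^{-1/8}).
\end{equation}

\emph{Step 3: the two kinds of waves decouple.}
Fix $T$. On $\Gamma_T^\pm$ we have $\alpha\cdot\xi+k=1\pm\alpha\cdot e_T+O(\delta^{1/4})$. By~\eqref{Rpm},
$$
 R_\pm=(1\pm\alpha\cdot e_T)\,g_\pm+M_\pm,
 \qquad
 g_\pm:=\frac{\one_{\Gamma_T^\pm}}{|\xi|^2-k^2},
$$
where $M_\pm$ satisfy the hypothesis of Lemma~\ref{Lem.trans}. Since $U_T$ and $g_\pm$ are scalar and
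$$
 (1+\alpha\cdot e_T)(1-\alpha\cdot e_T)=0,
$$
the leading term of $R_+U_TR_-$ vanishes. Hence $\|R_+U_TR_-\|\lesssim\delta^{1-\gamma}\delta^{-1}\delta^{-7/8}$. Summing over $T$,
\begin{equation}\label{step3}
 \|K_+K_-\|=\big\||U|^{1/2}R_+UR_-U^{1/2}\big\|\lesssim\delta^{1/8-3\gamma}.
\end{equation}

\emph{Step 4: triangularity.}
As $\Im k'>0$, the convolution kernel of $R_\pm$ is supported in $\{\pm x_n\ge0\}$. Cut $\Real^n$ by hyperplanes $x_n=\mathrm{const}$ into $I$ slabs, each carrying the same share of $\int|U|^q$. With respect to these slabs, $K_+$ and $K_-$ are triangular block matrices. By~\eqref{Rpm}, $|R_\pm|\lesssim\delta^{-1/8}+h$. By~\eqref{domination} and Lemma~\ref{Lem.main}(i), each block therefore has norm $O(AI^{-1/q}+\delta^{7/8-\gamma})$. We choose $I\lesssim1+A^q$ so that this norm is at most $\frac12$.

Then $1+K_\pm$ is invertible. If $(1+K_\pm)\phi=f$ and the slabs are suitably ordered, the components of $\phi$ satisfy $\|\phi_j\|\le2\|f\|+\sum_{i<j}\|\phi_i\|$. Thus $\|(1+K_\pm)^{-1}\|\le2^{I+1}$.

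\emph{Step 5: conclusion.}
By \eqref{step1}, \eqref{step2} and~\eqref{step3},
$$
 \|1+K_\lambda-(1+K_+)(1+K_-)\|\lesssim(1+A)(m+\delta)^c .
$$
By Lemma~\ref{Lem.BS}, $1+K_\lambda$ is not injective. Hence $4^{-I-1}\lesssim(1+A)(m+\delta)^c$, and so $\log\frac1{m+\delta}\lesssim1+A^q$. For small $m+\delta$ this is the claim.
\end{proof}

\section{Potentials with a prescribed eigenvalue}\label{Sec.ex}

\begin{Proposition}\label{Prop.upper}
Every $\lambda\notin\sigma(H_0)$ is an eigenvalue of $H_V$ for a matrix potential with $|V|\lesssim d$ that vanishes outside a bounded set of measure $O(v)$. The same is true for a scalar potential, with $O(vL)$ in place of $O(v)$.
\end{Proposition}

\begin{proof}[Proof when $\lambda$ is not oscillatory]
Rescale so that $|\kappa|=1$. Then $v\asymp1$, and $d\asymp(1+m)^{-1}$ by \eqref{identities} and~\eqref{symbol}. The parameters $(\kappa,m)$ lie in the compact set given by $|\kappa|=1$, $0\le-\delta_0\Im\kappa\le\Re\kappa$ and $m\in[0,\infty]$. The operator $\tilde R:=R/(1+m)$ is norm continuous on this set, if we define it as $(1+\beta)(p^2+\kappa^2)^{-1}$ for $m=\infty$.

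Let $\chi_\rho$ be the indicator function of $\{|x|<\rho\}$. Fix the parameters, and dilate the compact operator $\chi_\rho\tilde R\chi_\rho$ to the unit ball. By the behaviour of the kernel at the origin, a suitable scalar multiple of the dilated operator converges in norm, as $\rho\to0$, to the operator on the unit ball with kernel
$$
 \frac{i\alpha\cdot(x-y)}{|x-y|^{n}}\quad(m<\infty),
 \qquad
 \frac{1+\beta}{|x-y|^{n-2}}\quad(m=\infty).
$$
For $n=2$ and $m=\infty$ the multiple contains a factor $1/|\log\rho|$, and the limiting kernel is constant. In all cases the limit is compact, self-adjoint and non-zero.

Non-zero eigenvalues of compact operators are stable under small perturbations. Hence $\chi_\rho\tilde R\chi_\rho$ has a non-zero eigenvalue for some $\rho\le1$, and this eigenvalue persists for nearby parameters. By compactness, for all parameters there is $\rho\le1$ giving an eigenvalue of modulus at least~$c$. Lemma~\ref{Lem.BS}(ii) provides the required potential, which is scalar.
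\end{proof}

\begin{proof}[Proof when $\lambda$ is oscillatory]
We use the normalisation~\eqref{osc} and distinguish three cases:
\begin{center}
(M) matrix potentials;\qquad
(S1) scalar potentials, $m\ge\delta^{1/8}$;\qquad
(S2) scalar potentials, $m<\delta^{1/8}$.
\end{center}
Let $J:=4n+4$ in case~(M). In the other cases let
$$
 J:=4n+4+\Big\lfloor\eps\log\Big(2+\frac1{m+\delta}\Big)\Big\rfloor ,
$$
with $\eps>0$ to be fixed in Step~3. Until then, all constants are independent of $\eps$, $J$ and $\delta_0$. We shall bound the spectral radius of a Birman--Schwinger operator from below by means of the trace of a power.

\emph{Step 1: the potentials.}
For a parameter $s\in[1,2]$ and $j=1,\dots,J$, let
$$
 T_j:=\big\{x=(\sqrt{s/\delta}\,w,\ \tau/\delta):\ w\in\Real^{n-1},\ |w|\le1,\ |\tau-j|\le\tfrac14\big\}.
$$
These cylinders have measure $\asymp\delta^{-q_0}$. In case~(S2) we add the ball $T_0$ of radius $\delta$ centred at $y:=\frac J{2\delta}(\sqrt3e_1+e_n)$. Let $P\in\{J,J+1\}$ be the number of sets and $\chi$ the indicator function of their union. Put $\varphi_j:=1$ for $j\ne1,J$, and
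$$
\begin{array}{lll}
 \varphi_1:=\beta e^{2ix_n}, & \varphi_J:=\beta e^{-2ix_n} & \mbox{in case (M)},\\
 \varphi_1:=e^{2ix_n}, & \varphi_J:=e^{-2ix_n} & \mbox{in case (S1)},\\
 \varphi_1:=e^{i(x_n-|x-y|)},\quad & \varphi_J:=e^{-i(x_n+|x-y|)}\quad & \mbox{in case (S2)}.
\end{array}
$$
For complex numbers $\zeta_j$ of modulus one, define
$$
 V_\zeta:=\frac\delta\ell\sum_j\zeta_j\varphi_j\one_{T_j},
 \qquad
 \mathcal K_\zeta:=\chi RV_\zeta .
$$
Lemma~\ref{Lem.main}(ii) with the exponent $n+1$, together with~\eqref{osc2}, gives
\begin{equation}\label{Schatten}
 \|\mathcal K_\zeta\|_{\Sch_{2n+2}}^{2n+2}\lesssim J^2 .
\end{equation}
Hence $\tr\mathcal K_\zeta^P$ is a well defined polynomial in~$\zeta$. The coefficient of $\prod_j\zeta_j$ in it is
\begin{equation}\label{coefficient}
 \mathcal T=P\Big(\frac\delta\ell\Big)^P\sum_{(j_1\dots j_P)}\int
 \tr\Big[\varphi_{j_1}(x^{j_1})R(x^{j_1}-x^{j_2})\cdots\varphi_{j_P}(x^{j_P})R(x^{j_P}-x^{j_1})\Big]\prod_j\der x^j .
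\end{equation}
The sum is over all cyclic orderings of the indices, which we call cycles, and $x^j$ runs over $T_j$. The trace is given by this integral because the sets are separated, so that each $\one_{T_i}R\one_{T_j}$ with $i\ne j$ is Hilbert--Schmidt.

\emph{Step 2: the contributing cycles.}
For a unit vector $\omega$, let $\Pi(\omega):=\frac12\big(1+(\alpha\cdot\omega+m\beta)/\ell\big)$, which is an orthogonal projection. The asymptotics of Hankel functions give, for $|x|\ge1/(2\delta)$,
$$
 R(x)=c_n\,\ell\,e^{ik|x|}|x|^{-(n-1)/2}\big(\Pi(x/|x|)+O(\delta)\big),\qquad c_n\ne0 .
$$
Let $F(\varrho):=e^{-\varrho}\varrho^{-(n-1)/2}$. For points of two different cylinders, with $\varrho:=|\tau_i-\tau_j|$ and $\pm$ the sign of $i-j$, we obtain
$$
 \frac\delta\ell R(x^i-x^j)=c_n\delta^{q_0}F(\varrho)\,e^{i\varrho/\delta}\,e^{is|w_i-w_j|^2/(2\varrho)}\big(\Pi(\pm e_n)+O(\delta^{1/2})\big).
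$$
For $j\ge1$, writing $\tau_je_n-\delta y=\varrho\,\omega$ with $|\omega|=1$, we obtain
$$
 \frac\delta\ell R\big(\pm(x^j-x^0)\big)=c_n\delta^{q_0}F(\varrho)\,e^{i|x^j-y|}\big(\Pi(\pm\omega)+O(\delta^{1/2})\big).
$$
We have $F(\varrho)\lesssim e^{-|i-j|}$ for an edge between two cylinders, and $F(\varrho)\lesssim1$ for the two edges at $T_0$. Therefore
\begin{equation}\label{cycles}
 \sum_{\rm cycles}\ \prod_{\rm edges}\sup F(\varrho)\le C^J .
\end{equation}
After the factor $P\prod_j(c_n\delta^{q_0}|T_j|)$ is taken out of~\eqref{coefficient}, the remainders thus contribute $O(C^J\delta^{1/2})$.

Call a cycle \emph{good} if each index $j$ with $1<j<J$ has neighbours $i,i'$ with $1\le i<j<i'$. Suppose that this fails for some~$j$, and differentiate the large phases $\varrho/\delta$ and $|x^j-y|$ with respect to $\tau_j$. A neighbouring cylinder contributes $\pm1/\delta$, according to its side. The ball $T_0$ contributes at most $2/(3\delta)$ in modulus, since $J\ge12$. The total derivative is therefore at least $1/(3\delta)$ in modulus. The second derivative is $O(1/\delta)$, and all other factors have derivatives of relative size $O(1)$. One integration by parts in $\tau_j$ and~\eqref{cycles} show that the cycles which are not good contribute $O(C^J\delta)$ in total.

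In cases (M) and~(S1), a good cycle rises monotonically from $1$ to $J$ and returns monotonically. Its large phase is $2(\tau_J-\tau_1)/\delta$. In case~(S2) the good cycles are $(0\,1\dots J)$ and its reverse, with large phase $(\tau_J-\tau_1)/\delta+|x^1-y|+|x^J-y|$. In every case the large phase is cancelled by $\varphi_1$ and $\varphi_J$.

It remains to compute the trace $\varsigma$ of the product of matrices along a good cycle. Since $\beta\Pi(e_n)\beta=\Pi(-e_n)$,
$$
 \varsigma=\tr\big[\beta\Pi(e_n)\beta\Pi(-e_n)\big]=\frac N2\quad\mbox{in (M)},
 \qquad
 \varsigma=\tr\big[\Pi(e_n)\Pi(-e_n)\big]=\frac{Nm^2}{2\ell^2}\quad\mbox{in (S1)}.
$$
In case~(S2) we replace $\Pi(\omega)$ by $\frac12(1+\alpha\cdot\omega)$, at the cost of an error $O(C^J\delta^{1/8})$. Three directions $\omega_1,\omega_2,\omega_3$ occur, those of the successive sides of the triangle with vertices $\tau_1e_n$, $\tau_Je_n$, $\delta y$. Let $\theta_1,\theta_2,\theta_3$ be its angles, which are bounded away from zero. Odd products of the $\alpha_j$ anticommute with $\beta$ and so are traceless. Hence
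$$
 \varsigma=\frac N8\big(1+\omega_1\cdot\omega_2+\omega_2\cdot\omega_3+\omega_3\cdot\omega_1\big)
 =\frac N8\Big(1-\sum_i\cos\theta_i\Big)=-\frac N2\prod_i\sin\frac{\theta_i}2 .
$$
In each case $\varsigma$ is real, has a fixed sign, and satisfies $|\varsigma|\asymp\vartheta$. Here $\vartheta:=1$ in (M) and~(S2), while $\vartheta:=m^2/\ell^2\gtrsim\delta^{1/4}$ in~(S1). We have shown that
\begin{equation}\label{asympt}
 \mathcal T=P\prod_j\big(c_n\delta^{q_0}|T_j|\big)\,\Big(\Phi(s)+O(C^J\delta^{1/8}\vartheta)\Big),
 \qquad
 \Phi(s):=\sum_{\rm good\ cycles}\Big\langle\varsigma\,e^{isQ}\prod_{\rm edges}F(\varrho)\Big\rangle .
\end{equation}
The brackets denote the average over the variables $(w_j,\tau_j)$, and $Q\in[0,4J]$ is the sum of $|w_i-w_j|^2/(2\varrho)$ over the edges between cylinders.

\emph{Step 3: the choice of $s$.}
The function $\Phi$ is entire, and $|\Phi(s)|\le C^J\vartheta$ for $\Im s\ge0$ by~\eqref{cycles}. At $s=i$ all its terms have the same sign. Keeping only the cycle that visits the indices in increasing order, we get $|\Phi(i)|\ge C^{-J}\vartheta$. Let $t\in(0,1)$ be the harmonic measure of $[1,2]$ in the upper half-plane, seen from the point~$i$. The two-constants theorem gives
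$$
 |\Phi(i)|\le\Big(\max_{[1,2]}|\Phi|\Big)^t\big(C^J\vartheta\big)^{1-t}.
$$
So there is $s\in[1,2]$ with $|\Phi(s)|\ge C^{-J}\vartheta$, for a larger~$C$. We now fix $\eps$, and then $\delta_0$, so small that the error in~\eqref{asympt} is at most half of this lower bound.

By the definition of $J$, any fixed power of $\min\{1,m+\delta\}$ is at least $C^{-J}$ in the scalar cases, where $C$ now depends on~$\eps$. In case~(S1), $\vartheta\gtrsim\min\{1,m+\delta\}^2$. In case~(S2), $\delta^{q_0}|T_0|\asymp\delta^{q_0+n}$ and $\delta\gtrsim(m+\delta)^8$. Hence $|\mathcal T|\ge C^{-J}$ in all three cases.

\emph{Step 4: conclusion.}
By Cauchy's estimate there is $\zeta$ with $|\tr\mathcal K_\zeta^P|\ge C^{-J}$. Let $\nu$ be an eigenvalue of $\mathcal K_\zeta$ of largest modulus. Lidskii's theorem and Weyl's inequality \cite{Simon}, together with~\eqref{Schatten}, give
$$
 C^{-J}\le|\nu|^{P-2n-2}\,\|\mathcal K_\zeta\|_{\Sch_{2n+2}}^{2n+2}\lesssim J^2|\nu|^{P-2n-2}.
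$$
Since $P-2n-2\ge J/2$, it follows that $|\nu|\ge c$. By Lemma~\ref{Lem.BS}(ii), $\lambda$ is an eigenvalue for the potential $-V_\zeta/\nu$. By~\eqref{osc2}, this potential is $O(d)$ and is supported on a set of measure $O(Jv)$. Finally, $J\asymp1$ in case~(M) and $J\asymp L$ in the scalar cases.
\end{proof}

\section{Proofs}\label{Sec.proof}

\begin{proof}[Proof of Theorem~\ref{Thm1}]
Combine Lemma~\ref{Lem.BS}(i) with Lemma~\ref{Lem.main}(iii) for $W=|V|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm2}]
Statements (i) and~(ii) follow from Lemmas~\ref{Lem.BS}(i) and~\ref{Lem.uniform}. For $\lambda\in\sigma(H_0)$ we apply the latter at $\lambda+i\eps$ and use the continuity of $u$ and $|\kappa|$.

We turn to the optimality of $C_4$. Note that $C_4=2/S$, where $S=3(\pi/2)^{4/3}$ is the sharp constant in the Sobolev inequality $\|\nabla f\|_2^2\ge S\|f\|_6^2$ \cite[Thm.~8.3]{LL}. Given $S'>S$, choose $f\in C_0^\infty(\Real^3)$ with $\|f\|_6=1$ and $\|\nabla f\|_2^2<S'$. Then $W:=-S'|f|^4$ has $\|W\|_{3/2}=S'$, and $-\Delta+W$ has a negative eigenvalue $-E$. For small $t>0$ let $W_t(x):=t^2W(tx)$, and let $\phi$ be an eigenfunction of $-\Delta+W_t$ with eigenvalue $-t^2E$. Take a constant spinor $\phi_0\ne0$ with $\beta\phi_0=\phi_0$, and put
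$$
 \lambda:=\sqrt{m^2-t^2E},\qquad
 \psi:=(H_0+\lambda)(\phi\,\phi_0),\qquad
 V:=\frac{W_t}{\lambda+m}\,\frac{1+\beta}2 .
$$
Then $\frac12(1+\beta)\psi=(\lambda+m)\phi\,\phi_0$, and so $(H_0-\lambda)\psi=-W_t\phi\,\phi_0=-V\psi$. As $t\to0$, we have $\|V\|_3\to0$ and $\lambda\|V\|_{3/2}\to S'/2$. Since $S'>S$ is arbitrary, no constant smaller than $2/S$ is admissible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm3}]
Both upper bounds follow from Proposition~\ref{Prop.upper}. Lemmas~\ref{Lem.BS}(i) and~\ref{Lem.main}(ii) give $\mu_{\rm sc}\ge\mu_{\rm mat}\gtrsim d^qv$. This completes the proof whenever $L\lesssim1$, that is, except when $\lambda$ is oscillatory and $m+\delta$ is small. In that case Proposition~\ref{Prop.lower} and~\eqref{osc2} give $\mu_{\rm sc}\gtrsim d^qvL$.
\end{proof}

\begin{Remark}\label{Rem.final}
Let $n=3$. By~\eqref{symbol}, $d^3v\asymp a|\kappa|^2/(|\kappa|+u)^3$. Since $a\le a^{1/3}|\kappa|^{2/3}\le|\kappa|\le\sqrt2(a+u)$, this is comparable to $(1+g)^{-3}$, as stated in the introduction. The matrix potential of Proposition~\ref{Prop.upper} thus satisfies both
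$$
 \|V\|_3\lesssim(1+g)^{-1}
 \qquad\mbox{and}\qquad
 u|\kappa|^{-1/2}\|V\|_2\lesssim1 .
$$
So the weight $u|\kappa|^{-1/2}$ in Theorem~\ref{Thm2}(ii) is also optimal up to a constant wherever $g$ is large, that is, wherever the $L^3$-term alone cannot suffice.

In any dimension and for fixed $\lambda\notin\sigma(H_0)$ and $m$, the first argument of Section~\ref{Sec.ex} shows that $\chi_\rho R\chi_\rho$ has an eigenvalue of order $\rho$ as $\rho\to0$. This produces scalar potentials with eigenvalue $\lambda$ and $\int|V|^q=O(\rho^{n-q})$. Hence there is no positive threshold for $q<n$.
\end{Remark}

\begin{thebibliography}{99}

\bibitem{ANS}
T.~Ando, T.~Nakanishi and R.~Saito, \emph{Berry's phase and absence of back scattering in carbon nanotubes}, J. Phys. Soc. Japan \textbf{67} (1998), 2857--2862.

\bibitem{BC}
S.~B\"ogli and J.-C.~Cuenin, \emph{Counterexample to the Laptev--Safronov conjecture}, Comm. Math. Phys. \textbf{398} (2023), 1349--1370.

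\bibitem{CIW}
A.~Carbery, M.~Iliopoulou and H.~Wang, \emph{Some sharp inequalities of Mizohata--Takeuchi-type}, Rev. Mat. Iberoam. \textbf{40} (2024); arXiv:2302.11877.

\bibitem{Cuenin}
J.-C.~Cuenin, \emph{Eigenvalue bounds for Dirac and fractional Schr\"odinger operators with complex potentials}, J. Funct. Anal. \textbf{272} (2017), 2987--3018.

\bibitem{CLT}
J.-C.~Cuenin, A.~Laptev and C.~Tretter, \emph{Eigenvalue estimates for non-selfadjoint Dirac operators on the real line}, Ann. Henri Poincar\'e \textbf{15} (2014), 707--736.

\bibitem{DFKS}
P.~D'Ancona, L.~Fanelli, D.~Krej\v{c}i\v{r}\'{\i}k and N.~M.~Schiavone, \emph{Localization of eigenvalues for non-self-adjoint Dirac and Klein--Gordon operators}, arXiv:2104.13647.

\bibitem{DFS}
P.~D'Ancona, L.~Fanelli and N.~M.~Schiavone, \emph{Eigenvalue bounds for non-selfadjoint Dirac operators}, arXiv:2006.02778.

\bibitem{DGPV}
J.~Dolbeault, D.~Gontier, F.~Pizzichillo and H.~Van Den Bosch, \emph{Keller and Lieb--Thirring estimates of the eigenvalues in the gap of Dirac operators}, arXiv:2210.03091.

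\bibitem{FK}
L.~Fanelli and D.~Krej\v{c}i\v{r}\'{\i}k, \emph{Location of eigenvalues of three-dimensional non-self-adjoint Dirac operators}, Lett. Math. Phys. \textbf{109} (2019), 1473--1485; arXiv:1809.07580.

\bibitem{Foschi}
D.~Foschi, \emph{Global maximizers for the sphere adjoint Fourier restriction inequality}, J. Funct. Anal. \textbf{268} (2015), 690--702.

\bibitem{Frank}
R.~L.~Frank, \emph{Eigenvalue bounds for Schr\"odinger operators with complex potentials.~III}, Trans. Amer. Math. Soc. \textbf{370} (2018), 219--240.

\bibitem{FS}
R.~L.~Frank and J.~Sabin, \emph{Restriction theorems for orthonormal functions, Strichartz inequalities, and uniform Sobolev estimates}, Amer. J. Math. \textbf{139} (2017), 1649--1691.

\bibitem{HK}
M.~Hansmann and D.~Krej\v{c}i\v{r}\'{\i}k, \emph{The abstract Birman--Schwinger principle and spectral stability}, arXiv:2010.15102.

\bibitem{KRS}
C.~E.~Kenig, A.~Ruiz and C.~D.~Sogge, \emph{Uniform Sobolev inequalities and unique continuation for second order constant coefficient differential operators}, Duke Math. J. \textbf{55} (1987), 329--347.

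\bibitem{LL}
E.~H.~Lieb and M.~Loss, \emph{Analysis}, 2nd ed., American Mathematical Society, 2001.

\bibitem{MS}
H.~Mizutani and N.~M.~Schiavone, \emph{Keller-type bounds for Dirac operators perturbed by rigid potentials}, arXiv:2108.12854.

\bibitem{Simon}
B.~Simon, \emph{Trace ideals and their applications}, 2nd ed., American Mathematical Society, 2005.

\bibitem{SW}
E.~M.~Stein and G.~Weiss, \emph{Introduction to Fourier analysis on Euclidean spaces}, Princeton University Press, 1971.

\end{thebibliography}
\end{document}
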